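\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Existence and uniqueness of the weak$^*$-topology on Fourier and Fourier--Stieltjes algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide, for every locally compact group $G$, whether the Fourier algebra $A(G)$ and the Fourier--Stieltjes algebra $B(G)$ have a unique weak$^*$-topology making the multiplication separately continuous. The algebra $A(G)$ has such a topology if and only if $G$ is compact, which answers a question of Daws, Pham and White. The topology on $B(G)$ is unique if and only if $G$ is discrete: for each non-discrete group we use Riesz products to construct a continuum of isometric preduals. Thus $A(G)$ has exactly one predual only when $G$ is finite. The canonical predual is singled out by weak$^*$-continuity of translations. Without some such condition, Connes-amenability of a Fourier algebra can depend on the predual.
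\end{abstract}

\section{Introduction}

By Sakai's theorem a von Neumann algebra has only one isometric predual. By \cite[Theorem~5.2]{DPW} it even has only one weak$^*$-topology, isometric or not, for which the product is separately continuous. The purpose of this paper is to find out exactly when the Fourier and Fourier--Stieltjes algebras of a locally compact group share this property.

A Banach algebra with a weak$^*$-topology of this kind is called a \emph{dual Banach algebra}. Runde's notion of Connes-amenability \cite{runde} is defined in terms of the topology, so one wants to know how far the algebra determines it. Daws asked this for $\ell^1(\mathbb Z)=A(\mathbb T)$ in \cite{Daws}. Daws, Pham and White \cite{DPW} proved that the canonical predual of the measure algebra $M(G)$ is the only one which also makes the coproduct weak$^*$-continuous. They proved the same for isometric preduals of $A(G)$ when $G$ is compact and separable, and they treated semigroups in \cite{DPW2}. Daws, Haydon, Schlumprecht and White \cite{DHSW} then showed that for $G=\mathbb T$ uniqueness fails if the coproduct is ignored. Their examples are built from characters, and we know of no earlier result in either direction for a group such as $SU(2)$.

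There is also a question of existence. For some non-compact groups, such as the $ax+b$ group, $A(G)$ is a dual Banach space \cite{TB,taylor}. An argument of Forrest, reported in \cite[Section~4]{DPW}, shows that an amenable group for which $A(G)$ is a dual Banach algebra is compact. The non-amenable case is left open there.

We settle both problems for all locally compact groups. Theorem~\ref{exist} shows that \emph{$A(G)$ is a dual Banach algebra if and only if $G$ is compact}. It also shows that $A(G)$ is weak$^*$-closed in $B(G)$ only when $G$ is compact, a problem studied by Bekka, Kaniuth, Lau and Schlichting \cite{BKLS}, who solved it under additional hypotheses on $G$. Theorem~\ref{unique} shows that \emph{$B(G)$ has a unique predual if and only if $G$ is discrete, and otherwise has at least continuum many isometric preduals}. The same holds for the reduced algebra $B_r(G)$. Consequently the hypothesis on the coproduct in the theorem of \cite{DPW} on $A(G)$ cannot be dropped for any infinite compact group.

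The construction is easiest to describe for $G=\mathbb T$. The explicit predual in \cite[Section~3]{DHSW} is generated by the Fourier transform of the Riesz product $\prod_m(1+tz^{2^m})$, and this example is our starting point. What matters about a character of high frequency is that multiplication by it is contractive on $C^*(G)$ and moves any given element to a nearly orthogonal position. We show that a sequence of functions $y_m$ which does this asymptotically leads to a predual, generated by the products $f\prod_{m\geq M}(1+ty_m)$. The difficulty is to find such functions. For $G=SU(2)$ they cannot be bounded in $A(G)$, since a bounded weak$^*$-null sequence in $A(G)$ tends to zero in $C^*(G)$. Here we turn non-commutativity to our advantage. There are functions $\psi$, supported very near the identity, whose translates by random points $g_1,\dots,g_n$ have almost orthogonal ranges. These translates give approximate matrix units in $C^*(G)$. If $y$ is the normalised sum of the matrix units, then the pointwise product $fy$ is close to the matrix $[f(g_kg_l^{-1})/n]$, which is a discretisation of convolution by $f$.

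Section~\ref{prelim} fixes notation, and Section~\ref{fourier} treats existence. Riesz products are studied in Section~\ref{riesz}, and the functions $y_m$ are constructed in Section~\ref{stieltjes}. In Section~\ref{extra} we show that $C^*(G)$ is the only translation invariant predual of $B(G)$, and that Connes-amenability of $A(U(2))$ depends on the predual. We do not address the uniqueness problem for $M(G)$ when $G$ is non-abelian.

\section{Preliminaries}\label{prelim}

Let $\mc A$ be a commutative Banach algebra, acting on its dual by $\ip{v\cdot x}{u}=\ip{x}{uv}$. As in \cite[Section~2]{DPW}, a \emph{predual} of $\mc A$ is a closed submodule $E$ of $\mc A'$ for which the natural map $\iota_E:\mc A\to E'$ is an isomorphism. It is \emph{isometric} if $\iota_E$ is an isometry. Each weak$^*$-topology making the multiplication separately continuous comes from exactly one predual. By the Hahn--Banach theorem, a closed subspace of a predual $E$ which separates the points of $\mc A$ is equal to $E$.

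Let $G$ be a locally compact group with identity $e$, a left Haar measure, modular function $\Delta$ and left regular representation $\lambda$. Throughout, $\mc C$ is either $C^*(G)$ or $C^*_r(G)$, and $\mc B=\mc C'$ is correspondingly $B(G)$ or $B_r(G)$. For a function or measure $f$, the symbol $\|f\|$ denotes its norm in $\mc C$ or in the multiplier algebra of $\mc C$. We write $\|\cdot\|_B$ for the norm of $B(G)$. Juxtaposition of functions is the pointwise product, and $*$ is the product of $\mc C$. Put
\[ D=A(G)\cap C_c(G). \]

We use the following facts from \cite{Eymard}. The algebras $A(G)\subseteq B_r(G)$ are closed ideals of $B(G)$, so that
\[ \|vf\|\leq\|v\|_B\|f\| \qquad (v\in B(G),\ f\in C_c(G)). \]
The unit ball of $A(G)$ is weak$^*$-dense in that of $B_r(G)$. Left and right translations are isometric and strongly continuous on all three algebras. The ideal $D$ contains $C_c(G)*C_c(G)$, so is dense in $\mc C$, and for each compact set it contains a function equal to $1$ on that set. Finally, every $v\in A(G)$ with $v(e)=0$ is a norm limit of members of $A(G)$ vanishing near $e$.

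Call $D_0\subseteq D$ \emph{ample} if each $f\in D$ is a $\|\cdot\|_B$-limit of members of $D_0$ supported in a common compact set. Such convergence implies convergence in $\mc C$. If $G$ is second countable, there is a countable ample set.

For $u\in B(G)$ and $k\in C_c(G)$ put $(u\star k)(g)=\int u(gs)k(s)\,ds$. This is a Bochner integral of translates of $u$, and it tends to $u$ in norm as $k$ runs through a standard approximate identity.

\begin{lemma}\label{smooth}
Let $v\in D$, $k\in C_c(G)$ and $x\in A(G)'$. There is $h\in L^1(G)$ such that $\ip{x}{v(u\star k)}=\int hu$ for all $u\in B(G)$.
\end{lemma}
\begin{proof}
Let $K=(\supp v)(\supp k)$. On $\supp v$ the function $u\star k$ agrees with $g\mapsto(\lambda(g)k\,|\,\overline{u}1_K)$. Hence $\|v(u\star k)\|_B\leq\|v\|_B\|k\|_2\|u1_K\|_2$, and we can take $h\in L^2(K)$.
\end{proof}

\begin{lemma}\label{local}
Let $\mc K\subseteq A(G)$ be norm compact and let $\epsilon>0$. There is a neighbourhood $U$ of $e$ such that $\|vp-v(e)p\|\leq\epsilon\|p\|$ whenever $v\in\mc K$ and $p\in C_c(G)$ is supported in $U$.
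\end{lemma}
\begin{proof}
Take $w\in D$ equal to $1$ near $e$. Cover the compact set $\{v-v(e)w:v\in\mc K\}$ by finitely many $\epsilon$-balls whose centres vanish near $e$. Choose $U$ on which $w=1$ and all these centres vanish.
\end{proof}

A bounded sequence $(x_n)$ in $\mc C$ is \emph{strictly null} if $\|a*x_n\|+\|x_n*a\|\to0$ for all $a\in\mc C$. In that case $a$ and $(x_n)$ are orthogonal in $\ell^\infty(\mc C)/c_0(\mc C)$, and so
\begin{equation}\label{orth}
\limsup_n\|a+x_n\|=\max\big(\|a\|,\limsup_n\|x_n\|\big).
\end{equation}

\section{Fourier algebras}\label{fourier}

A unitary representation is \emph{tempered} if it is weakly contained in $\lambda$. The implication from (3) to (4) below is related to Baggett's theorem that a separable group with discrete dual is compact \cite{Baggett}. It strengthens the group case of Runde's theorem \cite{runde2}, where $C^*_r(G)$ is assumed to be an ideal in its bidual. Its proof is a Perron--Frobenius argument of the kind used for random walks \cite{Woess}.

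\begin{theorem}\label{exist}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $A(G)$ has a predual;
\item $A(G)=B_r(G)$, that is, $A(G)$ is weak$^*$-closed in $B(G)$;
\item every irreducible tempered representation of $G$ is contained in $\lambda$;
\item $G$ is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is compact, then $C^*(G)$ is a predual of $A(G)$.

Suppose that $E$ is a predual of $A(G)$, and let $u\in B_r(G)$. Choose a bounded net $(u_\alpha)$ in $A(G)$ converging to $u$ against $C^*_r(G)$. For $k\in C_c(G)$, the bounded net $(u_\alpha\star k)$ has a cluster point $w\in A(G)$ in the topology induced by $E$. Let $x\in E$ and $v\in D$. As $v\cdot x\in E$, Lemma~\ref{smooth} gives
\[ \ip{x}{vw}=\lim_\alpha\ip{x}{v(u_\alpha\star k)}=\ip{x}{v(u\star k)}. \]
So $vw=v(u\star k)$ for all $v\in D$, whence $u\star k=w\in A(G)$. Letting $k$ run through an approximate identity gives $u\in A(G)$. This proves (2).

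If (2) holds, every pure state of $C^*_r(G)$ is a positive definite member of $A(G)$. It is therefore a vector state of $\lambda$, and (3) follows.

Assume (3), and let $K\subseteq G$ be compact. Choose a non-negative $f\in C_c(G)$ which is positive as an element of $C^*_r(G)$ and strictly positive on $K\cup\{e\}$. The set $\{f>0\}$ is symmetric and generates an open subgroup $H\supseteq K$. We claim that $H$ is compact.

Let $\rho=\|\lambda(f)\|>0$. Some pure state of $C^*_r(G)$ takes the value $\rho$ at $f$, so $\rho$ is an eigenvalue of $\pi(f)$ for an irreducible tempered $\pi$. By (3) it is an eigenvalue of $\lambda(f)$. The restriction of $\lambda$ to $H$ is a multiple of the regular representation $\lambda_H$. Hence $\|\lambda_H(f)\|=\rho$, and the space
\[ \mc E=\{\xi\in L^2(H):f*\xi=\rho\xi\} \]
is non-zero. Its members are continuous. If $\xi\in\mc E$, then
\[ (f*|\xi|\,\big|\,|\xi|)\geq|(f*\xi\,|\,\xi)|=\rho\|\xi\|_2^2, \]
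so $|\xi|\in\mc E$. The equation $\rho|\xi|(x)=\int f(g)|\xi|(g^{-1}x)\,dg$ now shows that the zero set of $\xi$ is invariant under left translation by $H$. So evaluation at $e$ is injective on $\mc E$, and $\mc E$ is spanned by one strictly positive function. The right regular representation of $H$ preserves $\mc E$ and acts on it by positive scalars of modulus one. It thus has a non-zero fixed vector, and $H$ is compact.

Every compact subset of $G$ therefore lies in a compact open subgroup. The normalised indicator functions of these subgroups show that the trivial representation is tempered. By (3) it is contained in $\lambda$, so $G$ is compact.
\end{proof}

\section{Riesz products}\label{riesz}

Let $(y_m)_{m\geq1}$ be a sequence in $D$ with supports in a common compact set, and fix $f_0\in D$ equal to $1$ on that set. The letter $F$ always denotes a finite subset of $\mathbb N$. Put $y_F=\prod_{m\in F}y_m$, with $y_\emptyset=1$. For $f\in D$ and $M\geq1$, let $X_M(f)$ be the set of finite sums
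\[ \sum_{\emptyset\neq F\subseteq[M,\infty)}c_Ffy_F \qquad (|c_F|\leq1). \]
Notice that $X_M(f)=fX_M(f_0)$.

\begin{definition}\label{rieszdef}
We call $(y_m)$ a \emph{Riesz sequence} if, for each $f\in D$ and every choice of $x_M\in X_M(f)$, we have $\limsup_M\|x_M\|\leq\|f\|$ and $(x_M)$ is strictly null. It is \emph{non-degenerate} if $\inf_m\|y_m\|>0$.
\end{definition}

Subsequences of Riesz sequences are Riesz sequences. Given a Riesz sequence, $X_{M_0}(f_0)$ is bounded for some $M_0$, and then so is $X_{M_0}(f)$ for every $f\in D$. Splitting each $F$ at $M_0$, we find for each $f\in D$ a constant $C_f$ such that
\begin{equation}\label{wuc}
\sum_F|\ip{u}{fy_F}|\leq C_f\|u\|_B \qquad (u\in\mc B),
\end{equation}
where the sum is over all $F$. So whenever all $|c_F|\leq1$, the series $\sum_Fc_Ffy_F$ converges weak$^*$ in $\mc B'$ to an element of norm at most $C_f$. For $|t|<1$ define the \emph{Riesz products}
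\[ R_M^tf=\sum_{F\subseteq[M,\infty)}t^{|F|}fy_F\in\mc B' \qquad (f\in D,\ M\geq1). \]
They satisfy
\begin{equation}\label{rec}
R^t_Mf=R^t_{M+1}f+tR^t_{M+1}(fy_M).
\end{equation}
Thus the subspaces $R^t_M(D)$ increase with $M$. Let $E_t$ be the norm closure of their union, so that $E_0=\mc C$.

\begin{theorem}\label{products}
Let $(y_m)$ be a Riesz sequence. Then $E_t$ is an isometric predual of $\mc B$ for every $|t|<1$. If $(y_m)$ is non-degenerate then, after passing to a subsequence, the preduals $E_t$ are pairwise distinct for $t$ in some disc about $0$.
\end{theorem}
\begin{proof}
Write $R_M=R_M^t$ and $E=E_t$. As $v\cdot R_Mf=R_M(vf)$ for $v\in\mc B$, the space $E$ is a submodule. By (\ref{wuc}), $R_Mf\to f$ weak$^*$ as $M\to\infty$. The partial sums of $R_Mf$ lie in $f+X_M(f)$, so (\ref{orth}) gives
\begin{equation}\label{contr}
\limsup_M\|R_Mf\|\leq\|f\|.
\end{equation}
It follows that $|\ip{u}{f}|\leq\|\iota_E(u)\|\|f\|$ for $u\in\mc B$ and $f\in D$. Hence $\iota_E$ is an isometry.

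To see that it is onto, let $\phi\in E'$ and fix a free ultrafilter $\mc U$ on $\mathbb N$. By (\ref{contr}), the functional $f\mapsto\lim_{\mc U}\ip{\phi}{R_Mf}$ is given by some $u\in\mc B$. Subtracting $\iota_E(u)$ from $\phi$, we may suppose that
\begin{equation}\label{vanish}
\lim_{\mc U}\ip{\phi}{R_Mf}=0 \qquad (f\in D),
\end{equation}
and we must show that $\phi=0$.

Fix $f$ and $M$. For $F\subseteq[M,\infty)$ put $z_F=R_{m(F)}(fy_F)$, where $m(F)=1+\max F$ and $m(\emptyset)=M$. By (\ref{rec}),
\[ z_F-R_n(fy_F)=t\sum_{m(F)\leq j<n}z_{F\cup\{j\}} \qquad (n>m(F)). \]
Apply $\phi$ and let $n$ tend to infinity along $\mc U$. By (\ref{vanish}), $|\ip{\phi}{z_F}|$ is at most $|t|\sum_{j\geq m(F)}|\ip{\phi}{z_{F\cup\{j\}}}|$. Iterating,
\[ |\ip{\phi}{R_Mf}|\leq|t|^k\sum_{|F|=k}|\ip{\phi}{z_F}| \qquad (k\geq1). \]
When $|F|=k$, the series for $z_F$ involves $fy_{F'}$ only if $F$ consists of the $k$ smallest elements of $F'$. So any finite combination of these $z_F$ with unimodular coefficients has the form $\sum c_{F'}fy_{F'}$ with $|c_{F'}|\leq1$, and has norm at most $C_f$. Therefore $|\ip{\phi}{R_Mf}|\leq|t|^kC_f\|\phi\|$ for all $k$, and $\phi=0$.

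Now suppose that $\inf\|y_m\|>0$. By (\ref{wuc}), $(y_m)$ is weakly null in $\mc C$, so by the Bessaga--Pe\l czy\'nski selection principle we may suppose that it is basic. Choose biorthogonal functionals $u_m\in\mc B$ with $b=\sup\|u_m\|_B<\infty$, and $0<r\leq1/2$ with $2rbC_{f_0}\leq1/2$. Suppose that $E_s=E_t$, where $s\neq t$ and $|s|,|t|\leq r$. This space contains
\[ x_M=\frac{R^t_Mf_0-R^s_Mf_0}{t-s}=\sum_{\emptyset\neq F\subseteq[M,\infty)}c_Fy_F, \]
where $c_F=1$ if $|F|=1$, and $|c_F|\leq|F|r^{|F|-1}\leq2r$ otherwise. Hence $|\ip{x_M}{u_m}-1|\leq1/2$ for $m\geq M$. Let $u\in\mc B$ be a cluster point of $(u_m)$ in the topology induced by $E_t$. Then $|\ip{x_M}{u}|\geq1/2$ for all $M$, whereas $x_M\to0$ weak$^*$ by (\ref{wuc}). This is a contradiction.
\end{proof}

The next two lemmas help us to recognise Riesz sequences.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item In Definition~\ref{rieszdef} it is enough to consider $f$ in an ample set containing $f_0$.
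\item A non-degenerate Riesz sequence for an open subgroup $H$ of $G$, extended by zero, is one for $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements of $X_M(f)$ and $X_M(f')$ with the same coefficients differ in norm by at most $\|f-f'\|_B\sup\{\|x\|:x\in X_M(f_0)\}$. This gives (1). For (2), the full or reduced C$^*$-algebra of $H$ embeds isometrically in that of $G$ and contains an approximate identity for it. Moreover $X_M(f)=X_M(f1_H)$ and $\|f1_H\|\leq\|f\|$.
\end{proof}

\begin{lemma}\label{select}
Let $G$ be second countable, and let $(y_n)$ be a sequence in $D$ with supports in a common compact set. Suppose that, for each $f\in D$, we have $\limsup_n\|fy_n\|\leq\|f\|$ and $(fy_n)$ is strictly null. Then $(y_n)$ has a subsequence which is a Riesz sequence.
\end{lemma}
\begin{proof}
Let $\{f_0,f_1,\dots\}$ be ample, and let $(a_j)$ be dense in $\mc C$. We choose the subsequence inductively, and denote it by $(y_m)$. Given $y_1,\dots,y_{m-1}$, let $V_m$ be the span of the functions $f_iy_F$ with $i\leq m$ and $F\subseteq[1,m)$. As $V_m$ is finite-dimensional, the hypotheses and (\ref{orth}) let us choose $y_m$ so that, for all $g,h\in V_m$ and $j\leq m$,
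\begin{gather*}
\|g+hy_m\|\leq(1+2^{-m})\max(\|g\|,\|h\|),\\
\|a_j*(hy_m)\|+\|(hy_m)*a_j\|\leq2^{-m}\|h\|.
\end{gather*}
Let $M\geq\max(i,j,1)$. Induction on $m$, using the first inequality, gives
\[ \Big\|\sum_{F\subseteq[M,m]}c_Ff_iy_F\Big\|\leq\|f_i\|\prod_{l=M}^m(1+2^{-l}) \qquad (|c_F|\leq1). \]
This is the required norm estimate. It also shows that each $x\in X_M(f_i)$ is a finite sum $\sum_{m\geq M}h_my_m$ with $h_m\in V_m$ and $\|h_m\|\leq3\|f_i\|$. Hence $\|a_j*x\|+\|x*a_j\|\leq6\cdot2^{-M}\|f_i\|$. Now apply Lemma~\ref{reduce}.
\end{proof}

\section{Fourier--Stieltjes algebras}\label{stieltjes}

This section is devoted to the following result.

\begin{theorem}\label{unique}
Let $G$ be a locally compact group, and let $\mc B$ be $B(G)$ or $B_r(G)$. If $G$ is discrete, then $\mc B$ has exactly one predual. If $G$ is not discrete, then $\mc B$ has at least continuum many isometric preduals.
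\end{theorem}

We need the local splitting theorem of Iwasawa, in its form for general locally compact groups \cite{Glushkov,HM}. It says that every neighbourhood of $e$ in $G$ contains a compact subgroup $N$ for which there are a connected, simply connected Lie group $L$, possibly trivial, and a continuous open homomorphism
\[ \varphi:L\times N\to G \]
with discrete kernel and with $\varphi(e,n)=n$ for $n\in N$. In view of Lemma~\ref{reduce}, we assume until the proof of Theorem~\ref{unique} that $\varphi$ is onto. Then $N$ is normal and commutes with $\varphi(L)$, and $\varphi$ locally identifies the Haar measures of the two groups.

We begin with the cases in which there are enough small representations to play the part of characters. Choose a compact symmetric neighbourhood $V$ of $e$ in $L$ such that $\varphi$ is injective on $V^2\times N$. For $g\in\varphi(V^2\times N)$ let $\tilde g$ be its preimage in this set. Let $\xi\in C_c(G)$ be non-negative, constant on cosets of $N$ and supported in $\varphi(V\times N)$, with $\|\xi\|_2=1$. Put $w(g)=(\lambda(g)\xi|\xi)$. Given a unitary representation $\rho$ of $L\times N$ and a unit vector $\eta$, define
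\[ y_\rho(g)=w(g)(\rho(\tilde g)\eta|\eta) \qquad (g\in\varphi(V^2\times N)), \]
and $y_\rho=0$ elsewhere. This is the coefficient of a multiple of $\lambda$ at the unit vector $x\mapsto\xi(x)\rho(\tilde x)^*\eta$. So $y_\rho\in D$ and $\|y_\rho\|_B\leq1$. Suppose that $\rho$ is a character of $L$, or an irreducible representation of $N$, and let $d$ be its dimension. Pairing with $\overline{y_\rho}$ and using Schur orthogonality, we get
\begin{equation}\label{lower}
\|y_\rho\|\geq\int|y_\rho|^2=\frac1d\int w^2.
\end{equation}

Let $\Omega\subseteq\hat N$ be finite. Say that $f\in D$ has \emph{type in $\Omega$} if each function $n\mapsto f(xn)$ is a combination of coefficients of members of $\Omega$. The minimal central idempotents of $C^*(N)$ are central measures on $G$. So functions with disjoint types lie under orthogonal central projections in the multiplier algebra of $\mc C$. Under pointwise multiplication, types combine by tensor products. Convolving with trigonometric polynomials on $N$ shows that the functions of finite type form an ample set, and $f_0$ can be taken in this set.

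\begin{lemma}\label{types}
Let $y_m\in D$ have finite type and supports in a common compact set, with $\|y_m\|_B\leq1$. Suppose that for each finite $\Omega\subseteq\hat N$ there is $M$ such that $fy_Fy_m$ and $f'y_{F'}$ have disjoint types whenever $f,f'$ have type in $\Omega$, $m\geq M$ and $F,F'\subseteq[M,m)$. Then $(y_m)$ is a Riesz sequence.
\end{lemma}
\begin{proof}
Let $f$ have type in $\Omega$. If $g$ and $h$ are combinations of the $fy_F$ with $F\subseteq[M,m)$, then
\[ \|g+hy_m\|=\max(\|g\|,\|hy_m\|)\leq\max(\|g\|,\|h\|). \]
By induction, $X_M(f)$ lies in the ball of radius $\|f\|$. If $a\in D$ also has type in $\Omega$, then taking $f'=a$ and $F'=\emptyset$ shows that $a*x=x*a=0$ for $x\in X_M(f)$. Such $a$ are dense in $\mc C$ as $\Omega$ grows, so Lemma~\ref{reduce} applies.
\end{proof}

\begin{lemma}\label{small}
There is a non-degenerate Riesz sequence for $G$ in each of the following cases:
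\begin{enumerate}
\item $N$ has infinitely many inequivalent irreducible representations of some dimension $d$;
\item $G$ is second countable, and $L$ is abelian and non-trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a countable set $\Sigma\subseteq\hat N$ which has infinitely many members of dimension $d$, and is closed under conjugates and constituents of tensor products. Write it as an increasing union of finite sets $\Sigma_m$. With $\rho_F=\bigotimes_{j\in F}\rho_j$, inductively choose $\rho_m\in\Sigma$ of dimension $d$ which is not contained in any
\[ \tau\otimes\rho_{F'}\otimes\overline{\rho_F} \qquad (\tau\in\Sigma_m,\ F,F'\subseteq[1,m)). \]
Let $y_m=y_{\rho_m}$. Given $\Omega$, take $M$ such that $\Sigma_M$ contains each member of $\Sigma$ occurring in some $\overline\sigma\otimes\sigma'$ with $\sigma,\sigma'\in\Omega$. Suppose that $\sigma\otimes\rho_F\otimes\rho_m$ and $\sigma'\otimes\rho_{F'}$ have a common constituent, where $m\geq M$ and $F,F'\subseteq[M,m)$. Then so do $\rho_F\otimes\rho_m$ and $\tau\otimes\rho_{F'}$, for some irreducible $\tau$ in $\overline\sigma\otimes\sigma'$. This forces $\tau\in\Sigma$, so $\tau\in\Sigma_M$, and it contradicts the choice of $\rho_m$. Lemma~\ref{types} and (\ref{lower}) complete the proof.

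(2) Here $L=\mathbb R^k$. Take characters $\rho_n$ of $L$ tending to infinity, and let $y_n=y_{\rho_n}$. Then $\|fy_n\|\leq\|f\|$ for $f\in D$. By the Riemann--Lebesgue lemma, $y_n\to0$ weak$^*$ in $L^\infty(G)$. So for $a\in C_c(G)$, the functions $a*(fy_n)$ and $(fy_n)*a$ tend to zero pointwise and boundedly, with supports in a fixed compact set. They therefore tend to zero in $L^1(G)$. Apply Lemma~\ref{select} and (\ref{lower}).
\end{proof}

The remaining groups will satisfy the next condition, which is in the spirit of Kishimoto's condition for outer automorphisms \cite{Kishimoto}.

\begin{definition}
The group $G$ has \emph{property (O)} if, for every neighbourhood $U$ of $e$, compact set $K'\subseteq G$ and $\epsilon>0$, there is $\psi\in C_c(G)$ supported in $U$ with
\[ \|\psi\|_{C^*(G)}\leq1,\qquad\|\lambda(\psi)\|\geq\tfrac12,\qquad\int_{K'}\|\psi^**\delta_g*\psi\|_{C^*(G)}\,dg<\epsilon. \]
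\end{definition}

\begin{proposition}\label{sample}
A second countable group with property (O) has a non-degenerate Riesz sequence.
\end{proposition}
\begin{proof}
Fix a compact neighbourhood $K$ of $e$, normalise the Haar measure so that $K$ has measure $1$, and put $c=1/\max_K\Delta\leq1$. Let $\mc F\subseteq D$ and $\mc G=\mc G^*\subseteq C_c(G)$ be finite, and let $0<\epsilon\leq1/8$. We shall find $y\in D$, supported in $K^2K^{-2}$, such that $c/8\leq\|y\|\leq2$ and, for $f\in\mc F$ and $a\in\mc G$,
\begin{gather}
\|fy\|\leq(1+\epsilon)(\|f\|+\epsilon)+\epsilon, \label{goal1}\\
\|a*(fy)\|,\ \|(fy)*a\|\leq\epsilon\big(2\|f\|+1+\|a\|\big). \label{goal2}
\end{gather}
This suffices. Indeed, let $\mc F$ increase to an ample set, let $\mc G$ increase to a dense subset of $\mc C$, and let $\epsilon\to0$. As $\|(f-f')y\|\leq2\|f-f'\|_B$, the resulting sequence satisfies the hypotheses of Lemma~\ref{select} for all $f\in D$.

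Let $g_1,\dots,g_n$ be independent random points, uniformly distributed in $K$, and consider the scalar matrices
\[ \Phi_f=\Big[\frac cn f(g_kg_l^{-1})\Big]_{k,l=1}^n \qquad (f\in\mc F). \]
The operator $\lambda(f)$ has kernel $f(st^{-1})\Delta(t)^{-1}$. So the integral operator on $L^2(K)$ with kernel $cf(st^{-1})$ has norm at most $\|f\|$. We claim that $\|\Phi_f\|$ converges in probability to the norm of this operator. Consider first a kernel with constant values $\kappa_{ij}$ on the sets $K_i\times K_j$, for a finite Borel partition $(K_i)$ of $K$. The operator has the norm of the matrix $[p_i^{1/2}\kappa_{ij}p_j^{1/2}]$, where $p_i$ is the measure of $K_i$. The sampled matrix has the norm given by the same formula, with $p_i$ the proportion of sample points in $K_i$. So the law of large numbers applies. A uniform perturbation of the kernel changes both norms by at most its supremum norm, and the claim follows. Fix $n$ so that, with probability greater than $1/2$,
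\begin{equation}\label{event1}
\|\Phi_f\|\leq\|f\|+\epsilon \qquad (f\in\mc F).
\end{equation}

The functions $x\mapsto f(sxt^{-1})$, for $f\in\mc F$ and $s,t\in K$, form a compact subset of $A(G)$. By Lemma~\ref{local} there is a neighbourhood $U\subseteq K$ of $e$ such that, for all these $f,s,t$ and all $p\in C_c(G)$ supported in $UU^{-1}$,
\begin{equation}\label{freeze}
\big\|f(\delta_s*p*\delta_t^*)-f(st^{-1})\,\delta_s*p*\delta_t^*\big\|\leq\frac\epsilon n\|p\|.
\end{equation}

We now use (O) to choose $\psi$ supported in $U$. For $k\neq l$, the distribution of $g_k^{-1}g_l$ has density at most $1$ and is supported in $K^{-1}K$. Also $\|a*\delta_s*\psi\|^2=\|\psi^**b*\psi\|$, where the functions $b=\delta_s^**a^**a*\delta_s$, for $a\in\mc G$ and $s\in K$, are uniformly bounded and supported in a common compact set. So we can arrange that
\begin{equation}\label{high}
\|a*\delta_s*\psi\|\leq\epsilon n^{-1/2} \qquad (a\in\mc G,\ s\in K),
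\end{equation}
and that, writing $\psi_k=\delta_{g_k}*\psi$, the inequality
\begin{equation}\label{event2}
\sum_{k\neq l}\|\psi_k^**\psi_l\|\leq\epsilon
\end{equation}
holds with probability greater than $1/2$. Fix points $g_k$ satisfying both (\ref{event1}) and (\ref{event2}), and define
\[ y=\frac cn\sum_{k,l=1}^n\psi_k*\psi_l^*\in D. \]
By the C$^*$-identity, $\|y\|=(c/n)\|\sum_{k,l}\psi_k^**\psi_l\|$. By (\ref{event2}) this lies between $c/8$ and $2$.

Let $P$ be the row $(\psi_1,\dots,\psi_n)$ over $\mc C$. Then $\|P\|^2\leq1+\epsilon$ by (\ref{event2}), and $\|aP\|\leq\epsilon$ for $a\in\mc G$ by (\ref{high}). Applying (\ref{freeze}) with $p=\psi*\psi^*$ to each of the $n^2$ terms of $y$ gives
\[ \|fy-P\Phi_fP^*\|\leq\epsilon \qquad (f\in\mc F). \]
Together with (\ref{event1}), these estimates yield (\ref{goal1}) and (\ref{goal2}).
\end{proof}

It remains to verify (O). For Lie groups we use the standard semiclassical rescaling, under which convolution on the group tends to convolution on the Lie algebra; compare \cite[Section~II.5]{Connes}.

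\begin{lemma}\label{lie}
If $L$ is not abelian, then $G$ has property (O).
\end{lemma}
\begin{proof}
Give the Lie algebra $\mathfrak l$ of $L$ a Euclidean structure. For $k\in C_c(\mathfrak l)$ and $r>0$, let $k_r\in M(L)$ be the image of $k(Z)\,dZ$ under $Z\mapsto\exp(rZ)$. Its support shrinks to $e$ as $r\to0$. The maps $(Z,W)\mapsto r^{-1}\log(\exp(rZ)\exp(rW))$ converge to $Z+W$ in $C^1$ on compact sets. A change of variables therefore gives
\begin{equation}\label{flat}
\lim_{r\to0}\|k'_r*k_r\|_{M(L)}=\|k'*k\|_{L^1(\mathfrak l)} \qquad (k,k'\in C_c(\mathfrak l)).
\end{equation}

Choose a real functional $\omega$ on $\mathfrak l$ which does not vanish on $[\mathfrak l,\mathfrak l]$. Then $S=\{l\in L:\omega\circ\Ad l=\omega\}$ is a proper closed subgroup of the connected group $L$, so is a null set. Fix $h\in C_c(\mathfrak l)$ with $h\geq0$ and $\int h=1$, and for $R>0$ put $k=e^{-iR\omega}h$. For $l\in L$ we have $\delta_l^**k_r^**\delta_l=(k^l)_r$, where
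\[ k^l=e^{-iR\,\omega\circ\Ad l}h^l,\qquad h^l(Z)=|\det\Ad l|\,h(-\Ad(l)Z). \]
Now
\[ |(k^l*k)(Z)|=\Big|\int e^{iR(\omega\circ\Ad l-\omega)(W)}h^l(Z-W)h(W)\,dW\Big|. \]
If $l\notin S$, this tends to zero in $L^1(\mathfrak l)$ as $R\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence. Using (\ref{flat}) and dominated convergence twice more, we obtain, for compact $L'\subseteq L$,
\begin{equation}\label{outer}
\lim_{R\to\infty}\lim_{r\to0}\int_{L'}\|k_r^**\delta_l*k_r\|_{M(L)}\,dl=0.
\end{equation}

Next fix $R$. Let $\zeta_r\in L^2(L)$ be the unit vector which is a constant multiple of $e^{-iR\omega(Y)/r}$ at $\exp Y$ when $|Y|\leq\sqrt r$, and is zero elsewhere. For such $Y$, and for $Z\in\supp h$,
\[ \log\big(\exp(-rZ)\exp Y\big)=Y-rZ+O(r^{3/2}). \]
Hence $\|\lambda_L(\exp rZ)\zeta_r-e^{iR\omega(Z)}\zeta_r\|_2\to0$ as $r\to0$, uniformly for $Z\in\supp h$. So $\|\lambda_L(k_r)\zeta_r-\zeta_r\|_2\to0$. Let $\mu_r$ be the image of $k_r$ in $M(G)$. For small $r$, we may regard $\zeta_r$ as a function on $G$ which is constant on cosets of $N$, and we conclude that $\|\lambda(\mu_r)\|\to1$.

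Finally put $\psi=\mu_r*b$, where $b\in C_c(G)$ is non-negative with integral $1$. If $r$ and then the support of $b$ are small enough, $\psi$ is supported in $U$ and $\|\lambda(\psi)\|\geq1/2$. Clearly $\|\psi\|_1\leq1$. As $N$ commutes with $\mu_r$,
\[ \|\psi^**\delta_{\varphi(l,n)}*\psi\|_1\leq\|k_r^**\delta_l*k_r\|_{M(L)}. \]
Each compact subset of $G$ lies in $\varphi(L'\times N)$ for some compact $L'$. So (O) follows from (\ref{outer}), on choosing first $R$, then $r$, and then $b$.
\end{proof}

\begin{lemma}\label{profinite}
A profinite group $G$ with irreducible representations of unbounded dimension has property (O).
\end{lemma}
\begin{proof}
Let $H\subseteq U$ be an open normal subgroup. By Frobenius reciprocity, $H$ has irreducible representations $\rho$ of arbitrarily large dimension $d$. Let $\psi\in C^*(H)\subseteq C^*(G)$ be the rank one projection onto a unit vector $\eta$ in the block of $\rho$. It is a continuous function supported in $H$, and has norm $1$.

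For $g\in G$, the element $\psi'=\delta_g^**\psi*\delta_g$ is another minimal projection of $C^*(H)$, and for $x\in H$ we have $\|\psi*\delta_{gx}*\psi\|=\|\psi'*\delta_x*\psi\|$. This vanishes if $\psi'$ lies in another block, and otherwise equals $|(\rho(x)\eta|\eta')|$ for a unit vector $\eta'$. By Schur orthogonality its mean square over $H$ is at most $1/d$. So the mean of $\|\psi*\delta_g*\psi\|$ over $G$ is at most $d^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose that $G$ is discrete and that $E$ is a predual of $\mc B$. For $g\in G$ we have $1_{\{g\}}\in\mc B$, so there is $x\in E$ with $\ip{x}{1_{\{g\}}}=1$. Then $1_{\{g\}}\cdot x$ is evaluation at $g$. Hence $\mc C\subseteq E$, and as $\mc C$ separates points, $E=\mc C$.

Now suppose that $G$ is not discrete, and apply the local splitting theorem. If $G$ is not totally disconnected, choose $N$ so small that it does not contain the identity component. Then $N$ is not open, so $L$ is non-trivial. By Theorem~\ref{products} and Lemma~\ref{reduce}, we need only find a non-degenerate Riesz sequence for the open subgroup $G_1=\varphi(L\times N)$.

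If $N$ has infinitely many irreducible representations of some dimension, use Lemma~\ref{small}(1). Otherwise $\hat N$ is countable, so $N$ and $G_1$ are second countable. If $L$ is abelian and non-trivial, use Lemma~\ref{small}(2). If $L$ is not abelian, use Lemma~\ref{lie} and Proposition~\ref{sample}. If $L$ is trivial, then $G$ is totally disconnected and $G_1=N$ is an infinite profinite group. It has only finitely many irreducible representations of each dimension, so these dimensions are unbounded. Lemma~\ref{profinite} and Proposition~\ref{sample} then apply.
\end{proof}

\begin{corollary}\label{count}
The Fourier algebra $A(G)$ has no predual if $G$ is not compact, exactly one if $G$ is finite, and at least continuum many isometric preduals if $G$ is infinite and compact. In the last case, if $G$ is metrisable, the number of preduals is exactly $2^{\aleph_0}$.
\end{corollary}
\begin{proof}
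Only the upper bound remains to be shown. If $G$ is compact and metrisable, then $A(G)$ is separable, and hence so is each predual. The space $A(G)'$ has cardinality $2^{\aleph_0}$, so it has at most $2^{\aleph_0}$ closed separable subspaces.
\end{proof}

Applying Theorem~\ref{unique} to a dual group gives a statement about measures.

\begin{corollary}
The measure algebra of a locally compact abelian group has a unique predual if and only if the group is compact.
\end{corollary}

\section{The role of additional structure}\label{extra}

Although the product does not determine the weak$^*$-topology, the product and the translations together do so. No assumption on the norm is needed.

\begin{proposition}
Let $G$ be a locally compact group, and let $E$ be a predual of $\mc B$ for which every right translation is weak$^*$-continuous. Then $E=\mc C$.
\end{proposition}
\begin{proof}
Let $\tau_s$ be right translation by $s$ on $\mc B$. For $x\in E$, the map $s\mapsto\tau_s'x$ takes values in $E$, and it is weakly continuous because $E'=\mc B$. By Krein's theorem on convex hulls of weakly compact sets, its weak integral against $k\in C_c(G)$ belongs to $E$. Replacing $x$ by $v\cdot x$ with $v\in D$, we see that $E$ contains the functional $u\mapsto\ip{x}{v(u\star k)}$. By Lemma~\ref{smooth} this functional also belongs to $\mc C$.

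If all these functionals vanish at $u$, then $v(u\star k)=0$ for all $v$ and $k$, so $u=0$. Thus $E\cap\mc C$ separates the points of $\mc B$, and is therefore equal to both $E$ and $\mc C$.
\end{proof}

The search for conditions implying uniqueness in \cite{DPW} was prompted by the possibility that Connes-amenability might change with the predual. For Fourier algebras this does happen. We use two known results. A dual Banach algebra with a weak$^*$-dense amenable closed subalgebra is Connes-amenable \cite{runde}. With its canonical predual, $B(G)$ is Connes-amenable if and only if $G$ has an abelian subgroup of finite index \cite{RU}.

\begin{theorem}
Let $G$ be a metrisable compact group with infinitely many one-dimensional representations. Then $A(G)$ is Connes-amenable for some isometric predual. In particular, $A(U(2))$ is Connes-amenable for one isometric predual and not for another.
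\end{theorem}
\begin{proof}
We use types with $N=G$. Write $\hat G$ as an increasing union of finite sets $\Sigma_m$ containing the trivial representation. Choose trigonometric polynomials $v_m$ in the unit ball of $A(G)$, with dense linear span, such that each occurs infinitely often in the sequence.

We define $y_m=v_m\chi_m$ inductively, where $\chi_m$ is a one-dimensional representation. Let $W_m\subseteq\hat G$ be a finite set containing $\chi_jW_j$ for $j<m$, and containing the types of $fy_F$ and $fy_Fv_m$ whenever $f$ has type in $\Sigma_m$ and $F\subseteq[1,m)$. For given $\sigma,\sigma'\in\hat G$, only finitely many $\chi$ satisfy $\chi\sigma\cong\sigma'$. So we can choose $\chi_m$ with $\chi_mW_m\cap W_m=\emptyset$. By Lemma~\ref{types}, $(y_m)$ is a Riesz sequence. Let $E=E_t$ with $t=1/2$, an isometric predual by Theorem~\ref{products}.

Let $f$ be a trigonometric polynomial, and let $m\geq M$ be so large that $f$ has type in $\Sigma_m$. We have $\chi_m\notin W_m$, and $\chi_m\notin\chi_jW_j$ for $j>m$. So $\int\overline{\chi_m}fy_F=0$ unless $\max F=m$, and
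\[ \ip{R^t_Mf}{\overline{\chi_m}}=t\sum_{F\subseteq[M,m)}t^{|F|}\ip{v_m}{fy_F}. \]
Let $m\to\infty$ through those indices for which $v_m$ is a given polynomial $v$. By (\ref{wuc}), the right side tends to $t\ip{R^t_Mf}{v}$. Since $\|R^t_Mf\|\leq\|f\|_B\|R^t_M1\|$, these elements $R^t_Mf$ are dense in $E$. Hence $\overline{\chi_m}\to tv$ in the topology induced by $E$.

The closed span of the one-dimensional representations is therefore weak$^*$-dense in $A(G)$. It is the $\ell^1$-algebra of an abelian group, so is amenable, and the first claim follows. For the second, the powers of the determinant are distinct one-dimensional representations of $U(2)$, and $U(2)$ has no abelian subgroup of finite index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baggett} \textsc{L. Baggett}, `A separable group having a discrete dual space is compact', \emph{J. Funct. Anal.} 10 (1972) 131--148.

\bibitem{TB} \textsc{L. Baggett, K.\,F. Taylor}, `Groups with completely reducible regular representation', \emph{Proc. Amer. Math. Soc.} 72 (1978) 593--600.

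\bibitem{BKLS} \textsc{M.\,B. Bekka, E. Kaniuth, A.\,T. Lau, G. Schlichting}, `Weak$^*$-closedness of subspaces of Fourier--Stieltjes algebras and weak$^*$-continuity of the restriction map', \emph{Trans. Amer. Math. Soc.} 350 (1998) 2277--2296.

\bibitem{Connes} \textsc{A. Connes}, \emph{Noncommutative geometry}, (Academic Press, San Diego, 1994).

\bibitem{Daws} \textsc{M. Daws}, `Dual Banach algebras: representations and injectivity', \emph{Studia Math.} 178 (2007) 231--275.

\bibitem{DHSW} \textsc{M. Daws, R. Haydon, T. Schlumprecht, S. White}, `Shift invariant preduals of $\ell_1(\mathbb Z)$', \emph{Israel J. Math.} 192 (2012) 541--585.

\bibitem{DPW} \textsc{M. Daws, H.\,L. Pham, S. White}, `Conditions implying the uniqueness of the weak$^*$-topology on certain group algebras', arXiv:0804.3764.

\bibitem{DPW2} \textsc{M. Daws, H.\,L. Pham, S. White}, `Preduals of semigroup algebras', arXiv:0811.3987.

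\bibitem{Eymard} \textsc{P. Eymard}, `L'alg\`ebre de Fourier d'un groupe localement compact', \emph{Bull. Soc. Math. France} 92 (1964) 181--236.

\bibitem{Glushkov} \textsc{V.\,M. Glu\v{s}kov}, `The structure of locally compact groups and Hilbert's fifth problem', \emph{Amer. Math. Soc. Transl. (2)} 15 (1960) 55--93.

\bibitem{HM} \textsc{K.\,H. Hofmann, S.\,A. Morris}, `Iwasawa's local splitting theorem for pro-Lie groups', \emph{Forum Math.} 20 (2008) 607--629.

\bibitem{Kishimoto} \textsc{A. Kishimoto}, `Outer automorphisms and reduced crossed products of simple C$^*$-algebras', \emph{Comm. Math. Phys.} 81 (1981) 429--435.

\bibitem{runde} \textsc{V. Runde}, `Amenability for dual Banach algebras', \emph{Studia Math.} 148 (2001) 47--66.

\bibitem{runde2} \textsc{V. Runde}, `Characterizations of compact and discrete quantum groups through second duals', \emph{J. Operator Theory} 60 (2008) 415--428.

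\bibitem{RU} \textsc{V. Runde, F. Uygul}, `Connes-amenability of Fourier--Stieltjes algebras', \emph{Bull. Lond. Math. Soc.} 47 (2015) 555--564.

\bibitem{taylor} \textsc{K.\,F. Taylor}, `Geometry of the Fourier algebras and locally compact groups with atomic unitary representations', \emph{Math. Ann.} 262 (1983) 183--190.

\bibitem{Woess} \textsc{W. Woess}, \emph{Random walks on infinite graphs and groups}, (Cambridge University Press, Cambridge, 2000).

\end{thebibliography}
\end{document}
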